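\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\EV}{\,\mathrm{eV}}
\newcommand{\KEV}{\,\mathrm{keV}}
\newcommand{\Peff}{P^{\rm eff}_{\gamma\to\gamma}}

\title{\bf Matched Foil Stacks and the Absorption Limit of Undulator-Based LSW Searches for Dark Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Materials are known to modify the dark photon signal in X-ray light-shining-through-a-wall (LSW) experiments. I determine how large this effect can be and how to exploit it. The controlling quantity is $Q=\delta/\beta$, where $1-\delta+i\beta$ is the refractive index. For any arrangement of passive layers the transmission probability is at most $\chi^4(1+\sqrt{1+Q^2})^4$, and this value is attained at a tuned mass. Throughout a wide band of masses, no arrangement or scan can give more than about $Q^3\chi^4$ at large $Q$. Two identical periodic foil stacks, one on each side of the wall, asymptotically give $0.26\,Q^3\chi^4$ at all of these masses at once, because the undulator bandwidth takes the place of a scan. They are therefore within a factor $1.41$ of the best possible reach in $\chi$. With 20\,m beryllium stacks, and with the source and detector unchanged, the projected reach improves by a factor of 12--17 for a 3\,keV undulator and 80--140 for a 21\,keV undulator, away from the resonance of the lead wall. For one signal event per year, the latter reaches $\chi=(1.5\text{--}2.6)\times10^{-9}$ for masses of 1.8--36\,eV.
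\end{abstract}

\section{Introduction}

A dark photon is a vector field of mass $m$ that couples to ordinary matter only through a kinetic mixing $\chi$~\cite{Okun,Holdom},
\beq
\Delta\mathcal L=-\frac14F'_{\mu\nu}F'^{\mu\nu}-\frac{\chi}{2}F'_{\mu\nu}F^{\mu\nu}+\frac{m^2}{2}A'_\mu A'^\mu .
\eeq
Light-shining-through-a-wall (LSW) experiments test this model without astrophysical input. For photons of energy $\omega\gg m$, and vacuum regions of lengths $L_1$ and $L_2$ before and after the wall, the transmission probability is~\cite{Okun,Ahlers}
\beq\label{eq:vac}
P_{\gamma\to\gamma}=16\chi^4\sin^2\frac{qL_1}{2}\,\sin^2\frac{qL_2}{2},\qquad q\equiv\frac{m^2}{2\omega}.
\eeq

Undulators bring this method to eV masses and above. A search at SPring-8 set limits of order $10^{-5}$--$10^{-4}$~\cite{Inada}. Building on Ref.~\cite{YinYoshida}, Yin~\cite{Yin1} proposed to use the much larger primary flux, and included the wave packet, the source kinematics and the refractive indices of the wall and air. Apart from resonances in those two materials, the spectrum-averaged probability found there is at most a few times $\chi^4$. One event per year then corresponds to $\chi\simeq10^{-7}$. A subsequent study of mirrors and radiation monitors obtained limits down to $\chi\sim5\times10^{-6}$~\cite{Yin2}. A recent proposal for the High Energy Photon Source~\cite{HEPS} is based on Eq.~\eqref{eq:vac}.

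In these studies the materials are those already present at the facility. Since $\chi$ enters the rate to the fourth power, large gains from flux or running time are hard to obtain. It is therefore worth asking what the best choice of materials would be.

Several ingredients of the answer are known. A gas whose plasma mass equals $m$ gives resonant conversion at that mass~\cite{Redondo,IAXO}. The closest earlier work is that of Jaeckel and Ringwald~\cite{JR}, who proposed equally spaced phase shift plates for laser LSW searches for axions and noted that the idea applies to other oscillating particles. Their plates are transparent, and a range of masses is scanned by exchanging them. Foil stacks are also standard in X-ray transition radiation~\cite{Cherry,Garibian}, and dielectric haloscopes obey an area law relating gain to bandwidth~\cite{Millar,BHL}. Finally, Ref.~\cite{Yin1} observed that the average of Eq.~\eqref{eq:vac} rises from $4\chi^4$ to $6\chi^4$ when $L_1=L_2$. The design below turns this factor $3/2$ into a factor proportional to the number of foils.

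There are \textbf{two} main results.
\begin{itemize}
\item[{\bf I.}] I derive upper limits on the signal for arbitrary passive layers. They depend only on the ratio $Q$ of refraction to absorption. The limit is of order $Q^4\chi^4$ at one mass and of order $Q^3\chi^4$ over a band of masses.
\item[{\bf II.}] I show that two identical foil stacks attain the $Q^3$ scaling at every mass in a band, without tuning. For explicit 20\,m designs the signal exceeds the off-resonance value of Ref.~\cite{Yin1} by four to eight orders of magnitude.
\end{itemize}

Section~\ref{sec:amp} gives the amplitudes in a layered medium. Section~\ref{sec:limits} states and derives the limits. Section~\ref{sec:stack} treats the foil stacks and their sensitivity, and Sec.~\ref{sec:concl} concludes. I use natural units and $\sinc x=\sin x/x$. All numbers are direct evaluations of the displayed formulas.

\section{Photon and dark photon amplitudes in layered media}
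\label{sec:amp}

\subsection{Setup}

The beam travels along $z$ from an undulator at $z=0$, through an opaque wall, to a detector at $z=z_d$. As in Ref.~\cite{Yin1}, the detector is an ideal counter of the photon flavor that covers the beam. Any sequence of passive layers normal to the beam may be placed in between. They are described by the transverse self-energy
\beq
\Pi=m_p^2-i\omega\mu=2\omega^2(\delta-i\beta),\qquad
p(z)\equiv\frac{\Pi(z)}{2\omega},
\eeq
where $m_p$ is the plasma mass and $\mu\ge0$ is the attenuation coefficient. The only assumption on the materials is that, for all $z$ and all energies of interest,
\beq\label{eq:Q}
|m_p^2|\le Q\,\omega\mu ,\qquad\text{that is,}\qquad |\delta|\le Q\beta .
\eeq
This includes vacuum. I write $R\equiv\sqrt{1+Q^2}$. Lead has $Q$ of order ten or less at these energies, whereas beryllium has $Q\simeq290$ at $3\KEV$ and $Q\simeq4\times10^3$ at $15$--$20\KEV$~\cite{Henke,NIST}.

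For $m^2,|\Pi|\ll\omega^2$ only forward propagation matters. The transverse massless and massive eigenstates then obey the equations used in Ref.~\cite{Yin1},
\beq\label{eq:eom}
i\partial_z\psi_1=p\,(\psi_1+\chi\psi_2),\qquad
i\partial_z\psi_2=q\,\psi_2+\chi p\,(\psi_1+\chi\psi_2).
\eeq
The photon flavor is $\psi_1+\chi\psi_2$. The transverse momentum is conserved and contributes only a common phase. I work to leading order in $\chi$.

The undulator supplies $\psi_1(0)=1$ and $\psi_2(0)=\chi\xi$. Let $k$ be its wave number and $\gamma$ the electron Lorentz factor. Then $\xi=1$ for $m\ll k\gamma$, and $\xi\simeq0$ above the threshold $m\simeq k\gamma$~\cite{Yin1,Yin2}. I allow any $|\xi|\le1$.

\subsection{Production and regeneration}

Define the photon envelopes seen from the source and from the detector,
\beq
f_1(s)=\exp\Big[-i\int_0^s p(u)\,du\Big],\qquad
f_2(s)=\exp\Big[-i\int_0^s p(z_d-u)\,du\Big],
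\eeq
with $f_i=1$ for $s\le0$. Both fall to zero inside the wall. Their conversion amplitudes are
\beq\label{eq:A}
A_i(q)\equiv\int_0^\infty ds\,e^{iqs}f_i'(s).
\eeq

Upstream, $\psi_1=f_1$, and the second of Eqs.~\eqref{eq:eom} reads $\partial_z(e^{iqz}\psi_2)=\chi e^{iqz}f_1'$. Hence the massive state leaves the wall with $|\psi_2|=\chi|\xi+A_1|$.

Downstream, $\psi_2(z_d-s)=e^{iqs}\psi_2(z_d)$. The first of Eqs.~\eqref{eq:eom} integrates to
\beq
\psi_1(z_d)=-i\chi\int_0^\infty ds\,p(z_d-s)f_2(s)\,\psi_2(z_d-s)=\chi A_2\,\psi_2(z_d).
\eeq
The detection probability and its average over the normalized photon spectrum $n(\omega)$ are therefore
\beq\label{eq:P}
P_{\gamma\to\gamma}=\chi^4\,|\xi+A_1|^2\,|1+A_2|^2,\qquad
\Peff(m)=\int d\omega\,n(\omega)P_{\gamma\to\gamma}.
\eeq
Wave-packet decoherence is contained in the $\omega$ integral.

As a check, a vacuum gap of length $L$ followed by a thick uniform medium gives
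\beq\label{eq:uniform}
A=-e^{iqL}\frac{\Pi}{\Pi-m^2}.
\eeq
For $|\Pi|\gg m^2$ and $\xi=1$ this reproduces Eq.~\eqref{eq:vac}. For $\xi=0$, averaging over the phase $qL_2$ gives the heavy-mass result of Ref.~\cite{Yin1},
\beq\label{eq:base}
P_{\gamma\to\gamma}=\chi^4\,G(1+G),\qquad G=\left|\frac{\Pi_{\rm wall}}{\Pi_{\rm wall}-m^2}\right|^2 .
\eeq
This equals $2\chi^4$ well below the plasma mass of the wall.

\section{Absorption limits on an LSW experiment}
\label{sec:limits}

\subsection{Summary of the result}

The following hold for every profile obeying Eq.~\eqref{eq:Q}, whatever its length and number of layers.

\paragraph{One mass.} At each $m$ and $\omega$,
\beq\label{eq:lim1}
|A_i|\le R,\qquad P_{\gamma\to\gamma}\le\chi^4(1+R)^4 .
\eeq
Equality can be attained for $\xi=1$ and any $Q>0$. As $Q\to0$ the limit becomes the familiar $16\chi^4$.

\paragraph{One side, many masses.} For every length $h>0$,
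\beq\label{eq:lim2}
\int_{-\infty}^{\infty}dq\,\frac{h}{2\pi}\sinc^2\!\Big(\frac{qh}{2}\Big)\,|A_i(q)|^2\le1+v_2Q,\qquad v_2\simeq0.725 .
\eeq
The weight integrates to one, and the constant $v_2$ cannot be lowered.

\paragraph{Both sides, many masses.} For any band with $m_+\ge2m_-$,
\beq\label{eq:lim3}
\min_{m_-\le m\le m_+}\Peff(m)\le\frac{\chi^4\,U^4}{\frac12-\frac2\pi\,(m_-/m_+)^{3/2}},
\eeq
where
\beq
U=1+\Big(\frac{2}{\sqrt3}\Big)^{1/4}(1+v_{4/3}Q)^{3/4},\qquad v_{4/3}\simeq0.759 .
\eeq
For a wide band and large $Q$, the right-hand side of Eq.~\eqref{eq:lim3} tends to $1.01\,Q^3\chi^4$. The same limit holds for the time average of $\Peff$ over any scan.

\subsection{The cost of changing the photon envelope}

By Eq.~\eqref{eq:A}, dark photons are produced only where the envelope changes. By Eq.~\eqref{eq:Q}, it cannot change without losing intensity. All three limits follow from a quantitative form of this statement. Related material limits are known in photonics~\cite{Miller}.

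Drop the index $i$, and take any points $s_0<s_1<\cdots$. Then $f(s_{j+1})=f(s_j)\,e^{-t_j-i\phi_j}$, with $t_j\ge0$ and $|\phi_j|\le Qt_j$. For $1\le\nu\le2$ define
\beq\label{eq:V}
V_\nu=\sup_{t>0,\ |\phi|\le Qt}\ \frac{|1-e^{-t-i\phi}|^\nu}{1-e^{-\nu t}} .
\eeq
Each step satisfies $|f(s_{j+1})-f(s_j)|^\nu\le V_\nu\big(|f(s_j)|^\nu-|f(s_{j+1})|^\nu\big)$. The sum telescopes, and $|f|\le1$, so
\beq\label{eq:budget}
\sum_j|f(s_{j+1})-f(s_j)|^\nu\le V_\nu .
\eeq
Appendix~\ref{app:V} shows that
\beq\label{eq:Vbound}
V_1\le R,\qquad V_\nu\le1+v_\nu Q,\qquad v_\nu\equiv\max_{\phi>0}\frac{|2\sin(\phi/2)|^\nu}{\nu\phi}.
\eeq
The maximum is at $\phi\simeq2.33$ for $\nu=2$ and at $\phi\simeq1.69$ for $\nu=4/3$. For later use, note that
\beq\label{eq:cstar}
v_{4/3}^3=\frac{27}{16}\,c_*,\qquad c_*\equiv\max_{\phi>0}\frac{4\sin^4(\phi/2)}{\phi^3}\simeq0.259 .
\eeq

\subsection{A single mass}

For $\nu=1$, refining the partition in Eq.~\eqref{eq:budget} gives $\int|f'|\,ds\le R$. This proves Eq.~\eqref{eq:lim1}.

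To attain it, use on each side a thick medium with $m_p^2=m^2=Q\omega\mu$. Equation~\eqref{eq:uniform} gives $|A|=R$, and the gap $L$ can be chosen to make $A$ real and positive. The resonant medium is thus optimal at one mass. Its width, however, is only $\Delta m^2/m^2\sim1/Q$.

\subsection{A band of masses}

Let $F_h(s)=f(s+h)-f(s)$. Applying Eq.~\eqref{eq:budget} to the points $u+jh$ and integrating over $0<u<h$ gives
\beq\label{eq:Fh}
\int ds\,|F_h(s)|^\nu\le hV_\nu .
\eeq
Since $F_h(s)=\int_s^{s+h}f'$, its Fourier transform $\hat F_h(q)=\int ds\,e^{iqs}F_h(s)$ satisfies
\beq\label{eq:Fhat}
|\hat F_h(q)|=h\,|\sinc(qh/2)|\,|A(q)| .
\eeq
For $\nu=2$, Plancherel's theorem now gives Eq.~\eqref{eq:lim2}. Its sharpness is shown in Sec.~\ref{sec:avg}.

For both sides together I use the Babenko--Beckner inequality~\cite{Beckner}. For any $F\in L^{4/3}(\mathbb R)$ it states that
\beq
\int\frac{dq}{2\pi}\,|\hat F(q)|^4\le\frac{4}{3\sqrt3}\left(\int ds\,|F(s)|^{4/3}\right)^{3}.
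\eeq
Inserting Eqs.~\eqref{eq:Fh} and \eqref{eq:Fhat} gives
\beq\label{eq:L4}
\int dq\,W_h(q)\,|A(q)|^4\le\frac{2}{\sqrt3}\,V_{4/3}^3,\qquad
W_h(q)\equiv\frac{3h}{4\pi}\sinc^4\frac{qh}{2},
\eeq
where $\int W_h\,dq=1$. By Minkowski's inequality, $\xi+A_1$ and $1+A_2$ each have $L^4(W_h\,dq)$ norm at most $U$. The Cauchy--Schwarz inequality then yields
\beq
\int_0^\infty dq\,W_h(q)\,P_{\gamma\to\gamma}\le\chi^4U^4
\eeq
at each $\omega$.

Now choose $h=2\omega\eta$ with $\eta$ fixed. Then $W_h(q)\,dq=W_\eta(m^2)\,dm^2$ is independent of $\omega$, and averaging over the spectrum gives
\beq\label{eq:sumrule}
\int_0^\infty dm^2\,W_\eta(m^2)\,\Peff(m)\le\chi^4U^4 .
\eeq
This is linear in $\Peff$, so it also holds for a time average over configurations.

The half-line $m^2>0$ carries weight $1/2$. The weight below $m_-^2$ is at most $3\eta m_-^2/(4\pi)$, and the weight above $m_+^2$ is at most $4/(\pi\eta^3m_+^6)$. For $\eta=2m_+^{-2}(m_+/m_-)^{1/2}$ these add up to $(2/\pi)(m_-/m_+)^{3/2}$. Bounding $\Peff$ in the band by its minimum in Eq.~\eqref{eq:sumrule} proves Eq.~\eqref{eq:lim3}.

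\section{LSW with matched foil stacks}
\label{sec:stack}

\subsection{Amplitude of a stack}

Place $N$ foils of thickness $d$ in vacuum, with period $g$, in front of the wall. Place an identical stack between the wall and the detector. Define
\beq
\phi=\frac{m_p^2d}{2\omega},\qquad t=\frac{\mu d}{2},\qquad
\theta=qg-\phi=\frac{m^2g-m_p^2d}{2\omega}.
\eeq
Up to an overall phase, the foils of either stack contribute to Eq.~\eqref{eq:A} the amplitude
\beq\label{eq:stack}
A_{\rm st}=c\sum_{j=0}^{N-1}e^{j(i\theta-t)},\qquad
c=\frac{p}{p-q}\left(e^{i(q-p)d}-1\right).
\eeq
Appendix~\ref{app:foil} shows that, for $\phi<2\pi$ and $m\le\sqrt2\,m_p$,
\beq\label{eq:cbound}
|c|^2\ge4e^{-t}\sin^2\frac{\phi}{2}.
\eeq

The amplitude peaks at $\theta=2\pi l$ with integer $l$, that is, at the energies
\beq\label{eq:lines}
\omega_l=\frac{m^2g-m_p^2d}{4\pi l}.
\eeq
These lines move with $m$, but they are the same for the two stacks. If $g$ is large enough, some of them fall within the undulator spectrum for every mass in the band.

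The same effect can be seen in terms of paths. Let a photon convert in foil $j$, counted from the source, and reconvert in foil $j'$, counted from the detector. Both the number of foils it crosses as a photon and the distance it travels as a massive state depend only on $j+j'$. Paths with equal $j+j'$ are therefore in phase at \emph{all} $\omega$, and their interference survives wave-packet averaging. There are of order $N$ such classes, each with of order $N$ paths, so the rate grows as $N^3$.

\subsection{Opaque stacks and the absorption limit}
\label{sec:avg}

First take $Nt\gg1$ and a foil material that saturates Eq.~\eqref{eq:Q}, so that $t=\phi/Q$. Let $\langle\cdots\rangle$ denote the average over $\theta$. Summing the Fourier series of Eq.~\eqref{eq:stack} and of its square gives
\beq
\langle|A_{\rm st}|^2\rangle=\frac{|c|^2}{1-e^{-2t}},\qquad
\langle|A_{\rm st}|^4\rangle=|c|^4\,\frac{1+e^{-2t}}{(1-e^{-2t})^3}.
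\eeq
With Eq.~\eqref{eq:cbound}, to leading order in large $Q$,
\beq\label{eq:moments}
\langle|A_{\rm st}|^2\rangle\ge\frac{2\sin^2(\phi/2)}{\phi}\,Q,\qquad
\langle|A_{\rm st}|^4\rangle\ge\frac{4\sin^4(\phi/2)}{\phi^3}\,Q^3 .
\eeq
For $\phi\simeq2.33$ the first expression equals $v_2Q$. For $d\ll h\ll g$, the integral in Eq.~\eqref{eq:lim2} reduces to this $\theta$ average, which shows that $v_2$ is sharp.

Next consider the average over the spectrum. The Fourier series in $\theta$ converge absolutely, and $\theta$ varies with $1/\omega$ at a rate proportional to $m^2g$. By the Riemann--Lebesgue lemma, every nonconstant term drops out of the $\omega$ integral as $g\to\infty$, uniformly for $m\ge m_->0$. By Minkowski's inequality, the terms $\xi$ and $1$ in Eq.~\eqref{eq:P} change the result by a relative amount $O(Q^{-3/4})$.

Take a source band narrow enough that $\phi\simeq1.69$ throughout. For $g\to\infty$ and then $Q\to\infty$,
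\beq\label{eq:main}
\boxed{\ \Peff(m)\ge\big[c_*+o(1)\big]\,Q^3\chi^4\quad\text{for all}\quad m_-\le m\le\sqrt2\,m_p .\ }
\eeq
By Eq.~\eqref{eq:cstar}, the wide-band limit of Eq.~\eqref{eq:lim3} exceeds this by the factor
\beq
2\times\frac{2}{\sqrt3}\times\frac{27}{16}=\frac{9\sqrt3}{4}\simeq3.90 .
\eeq
For a given required number of signal events, no layered design or scan with the same $Q$ can therefore improve on the matched stacks by more than $3.90^{1/4}\simeq1.41$ in $\chi$ throughout a wide band.

\subsection{Finite stacks}

A sensitivity estimate needs a bound that holds at finite $N$ and $g$. Let $\tau=N\mu d$ be the optical depth of one stack, and define
\beq
\alpha=2\sin\frac{\phi}{2}\;e^{-\tau/4},\qquad D_N(\theta)=\frac{\sin(N\theta/2)}{\sin(\theta/2)} .
\eeq
Appendix~\ref{app:foil} shows that $|A_{\rm st}|\ge\alpha|D_N|$.

Let the wall obey Eq.~\eqref{eq:Q} with a constant $Q_w$. By Eq.~\eqref{eq:lim1}, it adds to $A_i$ a term of modulus at most $e^{-\tau/2}\sqrt{1+Q_w^2}$. In an energy window $\omega_a\le\omega\le\omega_b$ it follows that
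\beq
P_{\gamma\to\gamma}\ge\chi^4\alpha^4\,\big(|D_N|-\epsilon\big)_+^4,\qquad
\epsilon\equiv\max_{\omega}\frac{1+e^{-\tau/2}\sqrt{1+Q_w^2}}{\alpha},
\eeq
where $x_+=\max(x,0)$. Now use
\beq
(x-\epsilon)_+^4\ge x^4-4\epsilon x^3,\qquad
\langle D_N^4\rangle=\frac{2N^3+N}{3},\qquad
\langle|D_N|^3\rangle\le N\langle D_N^2\rangle=N^2 .
\eeq
These give
\beq
\big\langle(|D_N|-\epsilon)_+^4\big\rangle\ge\frac23\,\kappa N^3,\qquad \kappa\equiv1-\frac{6\epsilon}{N}.
\eeq

Far above the absorption edges of the foil, $m_p$ is constant and $\theta$ is linear in $1/\omega$. The window then contains
\beq
\mathcal N=\frac{m^2g-m_p^2d}{4\pi}\left(\frac1{\omega_a}-\frac1{\omega_b}\right)
\eeq
periods of $\theta$. Write $|d\omega|=\omega^2|d(1/\omega)|$ and keep only the complete periods. Since $\lfloor\mathcal N\rfloor/\mathcal N\ge1/2$ for $\mathcal N\ge1$, \emph{every} mass with $\mathcal N\ge1$ and $m\le\sqrt2\,m_p$ satisfies
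\beq\label{eq:every}
\Peff\ge\frac13\,\kappa N^3\chi^4\left(\frac1{\omega_a}-\frac1{\omega_b}\right)
\min_{\omega_a\le\omega\le\omega_b}\big[\omega^2n\,\alpha^4\big].
\eeq
Applying the same argument period by period gives, in the limit of many lines ($\mathcal N\gg1$),
\beq\label{eq:many}
\Peff\ge\frac23\,\kappa N^3\chi^4\int_{\omega_a}^{\omega_b}d\omega\,n\,\alpha^4 .
\eeq

\subsection{Sensitivity limits}

I adopt the setup of Ref.~\cite{Yin1}: an undulator with period $2\pi/k=3$\,cm and $K\ll1$, a beam power of 15\,kW, and $L_1\simeq L_2\simeq20$\,m. The boosted dipole pattern gives the spectrum
\beq
n(\omega)=\frac{3}{2\omega_{\max}}\,(1-2y+2y^2),\qquad y=\frac{\omega}{\omega_{\max}}\le1,\qquad\omega_{\max}=2k\gamma^2 .
\eeq
The \emph{soft} benchmark is that of Ref.~\cite{Yin1}, with $\gamma=6000$. The \emph{hard} benchmark has $\gamma=16000$, as at SPring-8, and the same power.

The foils are beryllium, with density $\rho=1.848\,\mathrm{g/cm^3}$ and $m_p^2=681\EV^2$, so that $\sqrt2\,m_p=36.9\EV$. For the lead wall I use the conservative values $Q_w=9$ at 2--3\,keV and $Q_w=20$ at 10--20\,keV. Table~\ref{tab:input} lists the inputs. Reflection is negligible: its amplitude per surface is $m_p^2/(4\omega^2)$, and the sum over all $2N$ surfaces is below $10^{-2}$. Foils of about 1\,cm diameter cover the photons in these energy ranges.

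\begin{table}[t]
\centering
\begin{tabular}{l|ccc|ccc}
\hline
 & \multicolumn{3}{c|}{soft} & \multicolumn{3}{c}{hard}\\
\hline
$\omega_{\max}$ [keV] & \multicolumn{3}{c|}{$3.0$} & \multicolumn{3}{c}{$21.2$}\\
$\dot N_\gamma$ [yr$^{-1}$] & \multicolumn{3}{c|}{$2\times10^{27}$} & \multicolumn{3}{c}{$2.8\times10^{26}$}\\
$N,\ d,\ g$ & \multicolumn{3}{c|}{$100,\ 3\,\mu$m,\ 20\,cm} & \multicolumn{3}{c}{$1000,\ 20\,\mu$m,\ 2\,cm}\\
$\kappa$ & \multicolumn{3}{c|}{$0.68$} & \multicolumn{3}{c}{$0.93$}\\
\hline
$\omega$ [keV] & 2.0 & 2.5 & 3.0 & 10 & 15 & 20\\
$\mu/\rho$ [cm$^2$/g] & 74.7 & 37.4 & 21.3 & 0.647 & 0.307 & 0.225\\
$\phi$ & 2.59 & 2.07 & 1.73 & 3.45 & 2.30 & 1.73\\
$\tau$ & 4.14 & 2.07 & 1.18 & 2.39 & 1.13 & 0.83\\
$\alpha^4$ & 0.22 & 1.10 & 1.64 & 1.40 & 3.57 & 2.32\\
$\omega_{\max}n$ & 0.83 & 1.08 & 1.50 & 0.75 & 0.88 & 1.34\\
\hline
\end{tabular}
\caption{Inputs for the two benchmarks. Attenuation coefficients are from Ref.~\cite{NIST}, with log--log interpolation at 2.5\,keV. The maximum defining $\epsilon$ is at the highest energy in each case.}
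\label{tab:input}
\end{table}

For Eq.~\eqref{eq:every} I use the windows 2.5--3\,keV and 10--20\,keV. They give
\beq
\mathcal N_{\rm soft}=5.38\,(m/\mathrm{eV})^2-0.05,\qquad
\mathcal N_{\rm hard}=0.403\,(m/\mathrm{eV})^2-0.27 .
\eeq
In both windows the minimum in Eq.~\eqref{eq:every} is at the lower edge. Its product with $1/\omega_a-1/\omega_b$ is $0.166$ for the soft benchmark and $0.248$ for the hard one. For Eq.~\eqref{eq:many}, Simpson's rule on the three energies in Table~\ref{tab:input} gives $\int d\omega\,n\alpha^4\simeq0.41$ and $1.32$.

The signal rate is $\dot N_\gamma\Peff$, and the resulting reach is shown in Table~\ref{tab:reach}. Following Ref.~\cite{Yin1}, I take one event per year as the optimistic requirement. For the conservative requirement of $10^4$ events per year, every value of $\chi$ is ten times larger. The improvement factors are the same for both, since the detector is unchanged.

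\begin{table}[t]
\centering
\begin{tabular}{l|cc}
\hline
 & soft & hard\\
\hline
mass band [eV] & $0.45$--$36$ & $1.8$--$36$\\
\hline
$\Peff/\chi^4$, no foils, Eq.~\eqref{eq:base} & $2$ & $2$\\
$\Peff/\chi^4$, every mass, Eq.~\eqref{eq:every} & $\ge3.7\times10^{4}$ & $\ge7.6\times10^{7}$\\
$\Peff/\chi^4$, many lines, Eq.~\eqref{eq:many} & $\gtrsim1.8\times10^{5}$ & $\gtrsim8.1\times10^{8}$\\
\hline
$\chi$, no foils & $1.3\times10^{-7}$ & $2.1\times10^{-7}$\\
$\chi$, every mass & $1.1\times10^{-8}$ & $2.6\times10^{-9}$\\
$\chi$, many lines & $7.3\times10^{-9}$ & $1.5\times10^{-9}$\\
\hline
improvement in $\chi$ & $12$--$17$ & $80$--$140$\\
\hline
\end{tabular}
\caption{Projected reach for one signal event per year. The rows without foils, and the improvement factors, apply well below the plasma mass of lead. The many-line regime ($\mathcal N\gtrsim20$) starts near 2\,eV for the soft benchmark and 7\,eV for the hard one.}
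\label{tab:reach}
\end{table}

Near the top of the band, the lead resonance found in Ref.~\cite{Yin1} raises the signal without foils, so the improvement is smaller there. That signal is bounded by Eq.~\eqref{eq:lim1} with $\xi=0$ and $Q=Q_w$, which gives $8.3\times10^3\chi^4$ and $1.8\times10^5\chi^4$ for the two benchmarks. The stacks thus give the larger signal at every mass in the bands.

\subsection{Tolerances and parasitic operation}

Let $u_j$ and $u'_{j'}$ be the amplitudes of the individual foils in the two stacks, with the factors $e^{ij\theta}$ and $e^{ij'\theta}$ removed. The $\theta$ average of the two-stack signal is
\beq
\sum_l\Big|\sum_{j+j'=l}u_ju'_{j'}\Big|^2 ,
\eeq
and for perfect stacks each inner sum is in phase. If every foil amplitude has a phase error of at most $\Delta<\pi/4$, at least the fraction $\cos^22\Delta$ of this signal remains.

The phase error of a foil is $q$ times its displacement, minus $m_p^2/(2\omega)$ times the accumulated thickness error of the foils before it. At 10\,keV, displacements must therefore be small compared with $4\,\mathrm{mm}\times(\mathrm{eV}/m)^2$, and accumulated thickness errors small compared with $6\,\mu$m. Both lengths scale linearly with $\omega$. The distance between the two stacks needs no adjustment.

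If all phases are instead independent and random, the mean two-stack signal is at least $\alpha^4N^2\chi^4$ at each energy. Relative to the matched case, this costs a factor of about $(2N/3)^{1/4}\simeq3$--$5$ in $\chi$.

The upstream stack intercepts the primary beam, so the two-sided setup needs dedicated beam time. The downstream stack alone lies outside the shielding and is fully parasitic. Using $\langle D_N^2\rangle=N$, it gives approximately $\Peff\gtrsim N\chi^4\int d\omega\,n\alpha^2$. This is about $40\chi^4$ for the soft benchmark and $750\chi^4$ for the hard one, improving $\chi$ by factors of about 2 and 4. Equation~\eqref{eq:lim2} shows that one side alone cannot give a broadband gain growing faster than $Q$.

\section{Conclusions and discussion}
\label{sec:concl}

The materials in an X-ray LSW experiment can be chosen to increase the dark photon signal by many orders of magnitude. For passive layers and an ideal photon counter, the possible gain is set by $Q=\delta/\beta$:
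\begin{enumerate}
\item At one mass the maximum is exactly $(1+\sqrt{1+Q^2})^4$.
\item Over a wide band the best gain lies asymptotically between $0.26\,Q^3$ and $1.01\,Q^3$.
\item The lower value is attained by two identical foil stacks without any scan.
\end{enumerate}
With the source and detector assumptions of Ref.~\cite{Yin1}, 20\,m stacks improve the projected reach by one to two orders of magnitude. A signal would appear in the lines of Eq.~\eqref{eq:lines}, which determine the mass wherever they can be resolved.

The exact constant in the broadband limit remains open. The factor $1.41$ in $\chi$ is also asymptotic: the 20\,m designs are further from the limit, because they use a limited number of foils and only part of the spectrum. The limits apply to forward propagation through layers. They do not cover cavities, grazing-incidence optics, Bragg diffraction, or thick detectors that absorb the massive state directly, such as the gas counter of Ref.~\cite{Yin2}.

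The main practical difficulty is heating of the upstream stack. In the hard benchmark each foil absorbs of order 10\,W, and thermal expansion must be kept within the tolerances above. I have not designed the cooling, and the numbers in Table~\ref{tab:reach} assume that these tolerances are met. The reach depends only weakly on power, however. At 1\% of the assumed power the hard benchmark still reaches $\chi\simeq8\times10^{-9}$ throughout its band, fifteen times below the full-power value for the setup of Ref.~\cite{Yin1}.

In the minimal model, the solar bound $\chi m\lesssim4\times10^{-12}\EV$~\cite{APP} remains stronger than these projections. The improvement concerns searches in which both production and detection take place in the laboratory.

\appendix

\section{Bounds on $V_\nu$}
\label{app:V}

For $\nu=1$ and $|\phi|\le Qt$,
\beq
|1-e^{-t-i\phi}|=\left|(t+i\phi)\int_0^1du\,e^{-u(t+i\phi)}\right|
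\le|t+i\phi|\,\frac{1-e^{-t}}{t}\le R\,(1-e^{-t}),
\eeq
so $V_1\le R$.

For $1\le\nu\le2$, start from the identity
\beq\label{eq:id}
|1-e^{-t-i\phi}|^2=(1-e^{-t})^2+4e^{-t}\sin^2\frac\phi2
=4e^{-t}\left(\sinh^2\frac t2+\sin^2\frac\phi2\right).
\eeq
Since $x^{\nu/2}$ is subadditive,
\beq
|1-e^{-t-i\phi}|^\nu\le(1-e^{-t})^\nu+e^{-\nu t/2}\,|2\sin(\phi/2)|^\nu .
\eeq
The first term is at most $1-e^{-\nu t}$. For the second, use
\beq
1-e^{-\nu t}=2e^{-\nu t/2}\sinh\frac{\nu t}{2}\ge\nu t\,e^{-\nu t/2}\ge\frac{\nu|\phi|}{Q}\,e^{-\nu t/2}.
\eeq
Dividing by $1-e^{-\nu t}$ gives $V_\nu\le1+v_\nu Q$.

\section{Lower bounds on the foil amplitudes}
\label{app:foil}

I use twice the fact that $(a+a')/(b+b')\ge a/b$ whenever $a'/b'\ge a/b$, for positive $b$ and $b'$.

Set $x=qd-\phi$. Equations~\eqref{eq:stack} and \eqref{eq:id} give
\beq
|c|^2=(\phi^2+t^2)\,e^{-t}\,\frac{4\sin^2(x/2)+4\sinh^2(t/2)}{x^2+t^2}
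\ge\phi^2e^{-t}\sinc^2\frac x2 ,
\eeq
because $4\sinh^2(t/2)/t^2\ge1\ge\sinc^2(x/2)$. The condition $m^2\le2m_p^2$ implies $|x|\le\phi$. Since $\sinc$ decreases on $[0,\pi]$, Eq.~\eqref{eq:cbound} follows for $\phi<2\pi$.

Similarly,
\beq
\Big|\sum_{j=0}^{N-1}e^{j(i\theta-t)}\Big|^2
=e^{-(N-1)t}\,\frac{\sin^2(N\theta/2)+\sinh^2(Nt/2)}{\sin^2(\theta/2)+\sinh^2(t/2)}
\ge e^{-(N-1)t}D_N^2 ,
\eeq
because $\sinh^2(Nt/2)/\sinh^2(t/2)\ge N^2\ge D_N^2$. Multiplying by Eq.~\eqref{eq:cbound} and using $Nt=\tau/2$ gives $|A_{\rm st}|^2\ge\alpha^2D_N^2$.

\begin{thebibliography}{99}
\bibitem{Okun} L.~B.~Okun, Sov.\ Phys.\ JETP {\bf 56} (1982) 502.
\bibitem{Holdom} B.~Holdom, Phys.\ Lett.\ B {\bf 166} (1986) 196.
\bibitem{Ahlers} M.~Ahlers, H.~Gies, J.~Jaeckel, J.~Redondo and A.~Ringwald, Phys.\ Rev.\ D {\bf 76} (2007) 115005, arXiv:0706.2836.
\bibitem{Inada} T.~Inada et al., Phys.\ Lett.\ B {\bf 722} (2013) 301, arXiv:1301.6557.
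\bibitem{YinYoshida} W.~Yin and J.~Yoshida, Phys.\ Rev.\ D {\bf 111} (2025) 036020, arXiv:2408.17451.
\bibitem{Yin1} W.~Yin, ``Quantum and Material Effects in Undulator-Based LSW Searches for Dark Photons,'' arXiv:2507.22055.
\bibitem{Yin2} W.~Yin, ``Novel Limits on Dark Photon Mixing from Radiation Safety,'' arXiv:2508.14885.
\bibitem{HEPS} R.~T.~Chang et al., ``A three-step proposal for a light-shining-through-walls search in the X-ray band at the High Energy Photon Source,'' arXiv:2607.05288.
\bibitem{Redondo} J.~Redondo, JCAP {\bf 07} (2008) 008, arXiv:0801.1527.
\bibitem{IAXO} T.~O'Shea et al., ``Prospects on the Detection of Solar Dark Photons by the International Axion Observatory,'' arXiv:2312.10150.
\bibitem{JR} J.~Jaeckel and A.~Ringwald, Phys.\ Lett.\ B {\bf 653} (2007) 167, arXiv:0706.0693.
\bibitem{Cherry} M.~L.~Cherry, G.~Hartmann, D.~M\"uller and T.~A.~Prince, Phys.\ Rev.\ D {\bf 10} (1974) 3594.
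\bibitem{Garibian} G.~M.~Garibian and C.~Yang, \emph{X-Ray Transition Radiation}, arXiv:2607.21684.
\bibitem{Millar} A.~J.~Millar, G.~G.~Raffelt, J.~Redondo and F.~D.~Steffen, JCAP {\bf 01} (2017) 061, arXiv:1612.07057.
\bibitem{BHL} M.~Baryakhtar, J.~Huang and R.~Lasenby, Phys.\ Rev.\ D {\bf 98} (2018) 035006, arXiv:1803.11455.
\bibitem{Henke} B.~L.~Henke, E.~M.~Gullikson and J.~C.~Davis, At.\ Data Nucl.\ Data Tables {\bf 54} (1993) 181.
\bibitem{NIST} J.~H.~Hubbell and S.~M.~Seltzer, NISTIR 5632, NIST Standard Reference Database 126.
\bibitem{Miller} O.~D.~Miller et al., Opt.\ Express {\bf 24} (2016) 3329.
\bibitem{Beckner} K.~I.~Babenko, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ {\bf 25} (1961) 531; W.~Beckner, Ann.\ of Math.\ {\bf 102} (1975) 159.
\bibitem{APP} H.~An, M.~Pospelov and J.~Pradler, Phys.\ Lett.\ B {\bf 725} (2013) 190, arXiv:1302.3884.
\end{thebibliography}

\end{document}
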